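\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qm}{q_{\max}}

\begin{document}

\title{\Large Topology levels of visibility graphs separate fractional Gaussian noise from fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cliques of high order in the visibility graph of a time series have been proposed as a signature of collective fluctuations. The evidence comes from simulated Barkhausen noise, where segments resembling fractional Brownian motion reach a higher topology level $\qm$ than a segment resembling fractional Gaussian noise. Here, we prove this separation for the two classes of processes, for all Hurst exponents $0<H<1$, and find its dependence on the length $N$ of the series. For the noise, $\qm\sim\ln N/(\kappa\ln\ln N)$ almost surely, with $\kappa=\min\{2,5/2-H\}$. For the motion, $\qm$ is of the larger order $\ln N$. For every random walk with continuously distributed steps, we also obtain the mean number of simplices at each level exactly and show that the mean of $\qm$ is at most $e\ln N$.
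\end{abstract}

\maketitle

\section{Introduction}

The visibility mapping \cite{Lacasa} turns the fluctuations of a signal into the links of a graph. For fractional signals, the degree distribution of this graph has been used to estimate the Hurst exponent \cite{Hurst}. Exact results exist for the simpler horizontal graph of uncorrelated data \cite{Luque} and for motifs on a few consecutive nodes \cite{motifs}. Higher-order structure has been studied numerically for traffic jamming \cite{traffic}, for the logistic map \cite{logistic} and, through the persistent homology of weighted graphs, for fractional Gaussian noise \cite{Masoomy}.

Our starting point is the study of the driven random-field Ising model by Tadi\'c, Andjelkovi\'c and Gupte \cite{TAG}. They classified the Barkhausen signal as fractional Gaussian noise (fGn) at the start of the hysteresis loop and as fractional Brownian motion (fBm) in its middle. In segments of 2000 points, the highest topology level rose from $\qm=7$ to $\qm=12$, and the maximum of the topological response function moved upwards. These observations leave open whether the difference belongs to the two classes of processes, whether it holds for all Hurst exponents, and whether it survives in long series.

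Here, we answer these questions by deriving the growth of $\qm$ in both classes. We know of no earlier growth law for this quantity in either class. The closest rigorous results concern different objects. The largest empty convex polygon among $N$ independent uniform points in a planar convex region has of order $\ln N/\ln\ln N$ vertices \cite{holes}. A stationary Gaussian sequence whose spectral density vanishes like a power at the origin stays positive for $q$ steps with probability $e^{-\Theta(q\ln q)}$ \cite{FFN}. Applied to second differences, the latter result controls cliques of \emph{consecutive} nodes, up to a constant factor. The main difficulty is that the nodes of a clique can be arbitrarily far apart. Such extended cliques are what separates fBm from fGn.

\section{Results}

We first define the graphs, state the results and collect the Gaussian estimates. We then treat the noise, the motion and, finally, the response function of random walks.

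\subsection{Model signals and their topology measures}

The visibility graph of $x_1,\dots,x_N$ joins the sites $i<j$ if every point $(k,x_k)$ with $i<k<j$ lies strictly below the chord from $(i,x_i)$ to $(j,x_j)$. A clique of $q+1$ nodes, maximal or not, is a $q$-simplex. We take the response function $f^q$ to be the number of $q$-simplices, faces included. The highest topology level $\qm$ is the largest $q$ with $f^q>0$; the structure vectors of Ref.~\cite{TAG} end at this level.

Let $B$ be standard fBm with exponent $H\in(0,1)$, and let $X_k=B_k-B_{k-1}$ be the corresponding fGn. Put
\[
\beta=\max\{H-\tfrac12,0\},\qquad \kappa=2-\beta .
\]

\medskip\noindent\textbf{Theorem 1.} \emph{For the series $X_1,\dots,X_N$, almost surely,}
\begin{equation}
\lim_{N\to\infty}\frac{\qm\,\ln\ln N}{\ln N}=\frac1\kappa=
\begin{cases}1/2,&0<H\le 1/2,\\ 2/(5-2H),&1/2\le H<1.\end{cases}
\end{equation}

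\noindent\textbf{Theorem 2.} \emph{There are constants $0<c_H<C_H<\infty$ such that, for the series $B_1,\dots,B_N$, almost surely for all large $N$,}
\begin{equation}
c_H\ln N\le\qm\le C_H\ln N .
\end{equation}

\noindent\textbf{Theorem 3.} \emph{For $N$ successive positions of a random walk whose steps are independent with a common atomless law,}
\begin{equation}
\sum_{q\ge0}\EE f^q\,z^q=\frac{(z+2)(z+3)\cdots(z+N)}{(N-1)!},
\qquad \EE\, e^{\qm}\le N^{e}.
\label{response}
\end{equation}

Throughout, $L=\ln N$, $\ell=\ln L$, and $N$ is large. The positive constants $c,C$ may depend on $H$ and other fixed parameters, and may change from line to line. An event is \emph{likely} if its probability is at least $1-N^{-c}$. Since $\qm$ is nondecreasing in $N$, the Borel--Cantelli lemma along $N=2^j$ turns the likely bounds below into the almost sure statements.

\paragraph*{Geometry of a clique.}
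For sites $v_0<\dots<v_q$, let $\varphi$ be the polygonal line through the corresponding data points. The sites form a clique if and only if the slopes of $\varphi$ increase strictly and all other data points between $v_0$ and $v_q$ lie strictly below $\varphi$. Indeed, the links $v_{j-1}v_{j+1}$ give the first condition and the links $v_jv_{j+1}$ give the second. The converse follows from convexity. This is the familiar description of visibility cliques as convex polygons.

We will use the resulting \emph{contact criterion}: if a strictly convex function is at least as large as the series on an interval, the sites of equality form a clique.

\paragraph*{Gaussian estimates.}
The fGn has unit variance, and its spectral density is bounded above and below by multiples of $|\theta|^{1-2H}$ on $[-\pi,\pi]$. Its correlations at lags $k\ge1$ are $O(k^{2H-2})$, are bounded away from $1$, and are nonpositive for $H\le1/2$, vanishing at $H=1/2$ \cite{Beran}. Summing them gives, for any finite set $U$ and any signs,
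\begin{equation}
\Var\sum_{v\in U}\pm X_v\le C|U|^{1+2\beta}.
\label{signs}
\end{equation}

On an interval of sites with covariance matrix $\Sigma$, write $\langle u,u'\rangle=u^{T}\Sigma^{-1}u'$ and $\|u\|^2=\langle u,u\rangle$. The density of $X$ is proportional to $e^{-\|x\|^2/2}$, and $\Var\langle X,u\rangle=\|u\|^2$. Since $\|u\|^2=\sup_a(a^Tu)^2/(a^T\Sigma a)$, Parseval's identity and the Cauchy--Schwarz inequality give
\[
\|u\|^2\le C\int_{-\pi}^{\pi}|\hat u(\theta)|^2|\theta|^{2H-1}d\theta .
\]
In particular, for a subinterval $I$ and the coordinate vectors $e_v$,
\begin{equation}
\|\one_I\|\le C|I|^{1-H},\qquad
\Big\|\sum_v t_v(e_v-e_{v+1})\Big\|^2\le C\sum_v t_v^2 .
\label{norms}
\end{equation}

Next, let $u=\sum_kw_k\one_{[1,k]}$ and $W_m=\sum_{2^m\le k<2^{m+1}}|w_k|$. Then
\begin{equation}
\|u\|^2\le C\sum_m4^{m(1-H)}W_m^2,\qquad
\Var\sum_kw_kB_k\le C\sum_m4^{mH}W_m^2 .
\label{scales}
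\end{equation}
To see this, fix $0<\alpha<1$ and put $\omega(t)=\min\{t^{1-\alpha},t^{-\alpha}\}$. The Fourier transform of $\one_{[1,k]}$ has modulus at most $\min\{k,\pi/|\theta|\}$, so
\[
|\theta|^{1-\alpha}|\hat u(\theta)|\le C\sum_m2^{m\alpha}W_m\,\omega(2^m|\theta|).
\]
Both $\sum_m\omega(2^m|\theta|)$ and $\int_0^\infty\omega(t)\,dt/t$ are bounded. By Cauchy--Schwarz, $\int|\hat u|^2|\theta|^{1-2\alpha}d\theta\le C\sum_m4^{m\alpha}W_m^2$. The choices $\alpha=1-H$ and $\alpha=H$ give Eq.~(\ref{scales}).

We also need an approximation with finite memory. By Ref.~\cite{MvN}, $X_k$ is a moving average of white noise whose kernel is $O(t^{H-3/2})$ at large lag $t$. Cut the kernel at lag $R$ and restore unit variance. This gives a stationary Gaussian sequence $Z$ with
\begin{equation}
\Var(X_k-Z_k)\le CR^{2H-2},
\label{cut}
\end{equation}
whose restrictions to sets at mutual distances at least $R$ are independent. We call such sets \emph{separated}.

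The standard normal tail $p(h)$ satisfies $\ln p(h)\sim-h^2/2$ as $h\to\infty$. For $h\ge1$, it satisfies $p(h+t/h)\le e^{-t}p(h)$ when $t\ge0$, and $p(h+t/h)\asymp p(h)$ when $t$ is bounded. Finally, we use these known facts about centred Gaussian variables.
\begin{enumerate}
\item[(a)] If the correlations are nonpositive, then $\PP(Y_k\le t_k\text{ for all }k)\le\prod_k\PP(Y_k\le t_k)$ (Slepian's inequality \cite{AT}).
\item[(b)] The distribution function of $\max_k(Y_k-t_k)$ is log-concave \cite{Prekopa}.
\item[(c)] A supremum of variables with variances at most $\sigma^2$ exceeds its mean by $t$ with probability at most $e^{-t^2/2\sigma^2}$ (the Borell--TIS inequality \cite{AT}).
\item[(d)] If $Y_0=0$ and $\Var(Y_k-Y_j)\le|k-j|^{2\alpha}$ with $\alpha>0$, then $\EE\max_{k\le n}Y_k^2\le C_\alpha n^{2\alpha}$ (Dudley's bound \cite{AT}, together with (c)).
\item[(e)] The probability of an intersection of closed symmetric convex sets is at least the product of their probabilities \cite{Royen}.
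\item[(f)] For a symmetric set $S$, $\PP(X-u\in S)\ge e^{-\|u\|^2/2}\,\PP(X\in S)$. This follows by averaging the shifted density at $x$ and $-x$.
\end{enumerate}

\subsection{Topology of the graphs of fractional Gaussian noise}

In this subsection $R=\lceil L^{6/(1-H)}\rceil$. By Eq.~(\ref{cut}),
\begin{equation}
\PP\Big(\max_{k\le N}|X_k-Z_k|>L^{-4}\Big)\le e^{-cL^4}.
\label{close}
\end{equation}

\subsubsection{Construction of large cliques}

Fix $0<a<1/\kappa$ and let $q=\lfloor aL/\ell\rfloor$. We construct an event for $Z$ on $L^{O(1)}$ consecutive sites, with probability at least
\begin{equation}
e^{-(\kappa+o(1))q\ell}=N^{-\kappa a+o(1)},
\label{trial}
\end{equation}
on which every series within $L^{-4}$ of $Z$ has a $q$-simplex. The event has $N^{1-o(1)}$ independent translates in $[1,N]$. Hence $\qm\ge q$ is likely, which is the lower bound of Theorem~1.

\paragraph*{The case $H\ge1/2$.}
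Put $\psi_k=q^{\beta}(k/q)^2$ for $0\le k\le q$. Its second differences equal $2q^{\beta-2}$. On the event that $|Z_k-\psi_k|\le q^{\beta-2}/4$ for all these $k$, every series within $L^{-4}$ of $Z$ is strictly convex there and so has a $q$-simplex.

The vector $\psi$ is a combination of indicators of intervals with total weight $q^\beta$. Equation~(\ref{norms}) gives $\|\psi\|\le Cq^{\beta+1-H}=C\sqrt q$. On the cube $\max_k|x_k-\psi_k|\le q^{\beta-2}/8$, it also gives $\|x-\psi\|\le C$. Since $\det\Sigma\le1$, the density of $X$ on this cube is at least $e^{-Cq}$. The cube therefore has probability at least $e^{-Cq}q^{-\kappa(q+1)}$, and Eq.~(\ref{close}) yields Eq.~(\ref{trial}).

\paragraph*{The case $H<1/2$.}
Here we use widely spaced nodes. Take cells $I_0,\dots,I_{2q}$ of $d=\lceil RL^8\rceil$ sites each, with a buffer of $R$ sites between neighbouring cells. Their total length is $T\asymp qd$. Define $h>0$ by $d\,p(h-1/h)=1/2$, so that $h\asymp\sqrt\ell$, and put
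\[
\psi(t)=h+\frac{(t/T)^2}{h}\quad(0\le t\le T),\qquad \delta=\frac1{\ell q^2}.
\]
Let $F$ be the distribution function of the maximum of $X-\psi$ on a given cell. The union bound gives $F(-1/h)\ge1/2$ and $F(1)\to1$. Fact (a) gives $F(0)\le(1-p(h+1/h))^d\le1-c$. By (b), for $-1/h\le t<t'\le0$,
\[
F(t')-F(t)\ge F(t)\ln\frac{F(t')}{F(t)}\ge\frac{t'-t}2\,\ln\frac{F(1)}{F(0)}\ge c\,(t'-t).
\]

We require that $\max(Z-\psi)$ lie in $[-\delta,0]$ on each even cell, and be at most $-2\delta$ on each odd cell and each buffer. The cell conditions are independent. By Eq.~(\ref{close}), their probabilities are at least $c\delta$ for even cells and $1/3$ for odd cells. A buffer fails with probability at most $R/2d\le L^{-8}$, and is independent of all cells except its two neighbours. Given all cell conditions, the probability that some buffer fails is thus at most $CqL^{-8}/\delta=o(1)$. The whole event has probability at least $(c\delta)^{q+1}$, as Eq.~(\ref{trial}) requires.

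On this event, let $x$ be within $L^{-4}$ of $Z$. Let $\chi$ be a smooth function that equals the constant $\max_{I_j}(x-\psi)$ on each even cell $I_j$ and is monotone between these cells. We can choose it with $|\chi''|\le C\delta/d^2$. Then $x\le\psi+\chi$, with equality somewhere in each of the $q+1$ even cells. Moreover, $\psi''\ge c/(hq^2d^2)\gg\delta/d^2$, so $\psi+\chi$ is strictly convex. The contact criterion gives a $q$-simplex.

\subsubsection{Exclusion of larger cliques}

Fix $a>1/\kappa$, and put
\[
r=\lceil\ell\rceil,\qquad M=\lfloor aL/(\ell r)\rfloor\asymp L/\ell^2,\qquad q=Mr\sim aL/\ell .
\]
We show that it is likely that no $q$-simplex exists. After fixing a typical event (Step 1), we prove that almost all nodes of any $q$-simplex lie in very thin strips (Step 2). We then move these nodes out of their strips and compare the gain in volume with the cost of identifying them afterwards (Steps 3 and 4). This comparison is a form of the multivalued-map argument of statistical mechanics.

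\paragraph*{Step 1: a typical event.}
A \emph{window} of size $n$ is the part in $[1,N]$ of an interval of $n$ sites starting at a multiple of $n/2$, where $n$ is a power of two and $2\le n\le4N$. There are $O(N)$ windows. Every $q$-simplex lies in a window with $n/4\le v_q-v_0<n/2$. A window is \emph{short} if $\ln n\le\ell^4$, and \emph{long} otherwise.

Let $n_0=(RL^4)^2$. For $n\ge n_0$, define $h=h(n)$ by
\[
n\,p(h)=RL^4 .
\]
Then $1\le h\le2\sqrt L$, and $h^2\sim2\ln n$ in long windows. A site $k$ of such a window is a \emph{peak} if $X_k\ge h-2/h$. For $n<n_0$, every site counts as a peak. The following three properties, whose intersection we call $G$, are likely.

\smallskip\noindent\textbf{(G1)} \emph{All $|X_k|\le2\sqrt L$, and each window has at most $n_0$ peaks. For $n\ge n_0$, any $\lceil n/L^2\rceil$ consecutive sites include one with $X_k\ge h-1/h$.}
\smallskip

The first assertion is a union bound. By Eq.~(\ref{close}), we may assume that $|X_k-Z_k|\le1/h$ for all $k$. A peak then has $Z_k\ge h-3/h$, an event of probability $p_*\le CRL^4/n$. In each residue class modulo $R$ these events are independent. A binomial tail bound shows that more than $RL^5$ of them occur with probability at most $e^{-L^2}$.

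For the last assertion, choose at least $n/(RL^2)$ separated sites of the interval. They all have $Z_k<h$ with probability at most $e^{-L^2}$. A union bound over windows, residue classes and intervals finishes the proof.

\smallskip
In a long window, a \emph{defect} is a set of sites of one of three kinds:
\begin{enumerate}
\item[(i)] two peaks at distance less than $R$;
\item[(ii)] two peaks at a distance in $[R,\,ne^{-\ell^3}]$;
\item[(iii)] one site with $X_k\ge h+\ell^3/h$.
\end{enumerate}

\noindent\textbf{(G2)} \emph{In a long window, a separated family of defects has at most $C_0L/\ln n$ members of kind (i), and at most $C_0L/\ell^3$ members of the other kinds, for a constant $C_0$.}
\smallskip

For each kind, let $\varepsilon$ be the sum over all positions of the probability of the corresponding event for $Z$, with the threshold lowered by $1/h$. The correlations of $Z$ are at most some $\rho<1$. Bounding the tail of the sum of the two values gives, for kind (i),
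\[
\varepsilon\le nR\,e^{-(h-3/h)^2/(1+\rho)}\le n^{-c}.
\]
For kind (ii), $\varepsilon\le n^2e^{-\ell^3}p_*^2\le e^{-\ell^3/2}$. For kind (iii), $\varepsilon\le RL^4e^{1-\ell^3}\le e^{-\ell^3/2}$. By independence, $m$ separated events of one kind occur with probability at most $\varepsilon^m$. This is at most $N^{-2}$ for $m=\lceil2L/\ln(1/\varepsilon)\rceil$, which proves (G2).

\smallskip
The \emph{groups} of a set of sites are the pieces obtained by cutting it at every gap of length at least $R$. Let $\mathcal U$ consist of the sets of at most $q+1$ sites that either lie in a short window, or lie in a long window and have at most $C_0L/\ln n$ groups. Using the inner product on $[1,N]$, put $D_v=\langle X,e_v-e_{v+1}\rangle$ for $v<N$, and $D_N=0$.

\smallskip\noindent\textbf{(G3)} \emph{Every $U\in\mathcal U$ satisfies $\sum_U|X_v|\le\ell^2L^{1+\beta}$ and $\sum_U|D_v|\le\ell^2L$. Every set $U$ of at most $q+1$ sites in a long window satisfies $\sum_U|D_v|\le hL$.}
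\smallskip

A short window contributes at most $(n+1)^{q+1}$ sets to $\mathcal U$. A long one contributes at most $(R+1)^{q+1}n^{C_0L/\ln n}$, as one sees by listing the gaps within groups and the first site of each group. Hence $|\mathcal U|\le e^{O(L\ell^3)}$.

A sum of absolute values is a maximum over at most $2^{q+1}$ choices of signs. By Eqs.~(\ref{signs}) and (\ref{norms}), a fixed signed sum violates one of the first two bounds with probability at most $e^{-cL\ell^4}$. For the last bound, each window has $e^{O(Lh^2/\ell)}$ signed sums, each failing with probability at most $e^{-cLh^2}$. Union bounds prove (G3).

\paragraph*{Step 2: the nodes lie in thin strips.}
Assume $G$, and consider a $q$-simplex $v_0<\dots<v_q$, its polygon $\varphi$ and its window.

All its nodes are peaks. To check this for $n\ge n_0$, let $v$ be the lowest node. The polygon extends at least $n/8$ to one side of $v$, and rises by at most $4\sqrt L$. By convexity, on the $\lceil n/L^2\rceil$ nearest sites on that side,
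\[
X\le\varphi\le X_v+64L^{-3/2}\le X_v+1/h .
\]
Now (G1) gives $X_v\ge h-2/h$.

Divide the nodes into the $M$ \emph{blocks} $\{v_{(b-1)r},\dots,v_{br}\}$. In a short window, call every block \emph{compact}, and let $U$ be the set of all nodes. In a long window, call a block \emph{compact} if all its gaps are less than $R$, and \emph{sparse} if all are at least $R$. In this case let $U$ be the union of the groups of nodes that have at least two members. Each such group contains a defect of kind (i), so there are at most $C_0L/\ln n$ of them. In both cases $U\in\mathcal U$, and $U$ contains every compact block.

We discard the following blocks.
\begin{itemize}
\item Blocks that are neither compact nor sparse. Each has an end of a group of $U$ as an interior node, so there are $O(L/\ell^4)$ of them.
\item Sparse blocks that have span at most $ne^{-\ell^3}$ or a node of height at least $h+\ell^3/h$. Each contains a defect of kind (ii) or (iii). Taking every second such block gives a separated family, so there are $O(L/\ell^3)$ of them.
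\item Compact blocks with a node where $|X_v|>\ell^5L^\beta$. By (G3), there are $O(L/\ell^3)$ of them.
\end{itemize}
For each type of block, the remaining node heights lie in one interval of length
\[
\Delta=2\ell^5L^\beta\ \ \text{(compact)},\qquad \Delta=2\ell^3/h\ \ \text{(sparse)}.
\]
The spans lie in $[1,e^{\ell^4}]$ and in $[ne^{-\ell^3},n]$, respectively. Sorting the blocks by type and by dyadic range of span therefore gives $O(\ell^4)$ classes.

The \emph{sag} of a block is the largest vertical distance between $\varphi$ and the chord joining the ends of the block. Consider a class with spans in $[\Lambda,2\Lambda)$ and chord slopes $\sigma_1<\dots<\sigma_m$, from left to right. If $\sigma_j>0$, then $\varphi$ rises by at least $\Lambda\sigma_j$ across each of the blocks $j,\dots,m$ and increases between them. Hence $(m-j+1)\Lambda\sigma_j\le\Delta$. Similarly, $j\Lambda|\sigma_j|\le\Delta$ if $\sigma_j<0$. With $J=\lceil L/\ell^7\rceil$, this gives
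\[
|\sigma_j|\le\frac{\Delta}{J\Lambda}\qquad(J\le j\le m+1-J).
\]
For $J<j\le m-J$, the slopes of $\varphi$ in block $j$ lie between $\sigma_{j-1}$ and $\sigma_{j+1}$. Its sag is thus at most $2\Lambda(\sigma_{j+1}-\sigma_{j-1})$. These bounds telescope to a sum of at most $8\Delta/J$. Consequently, at most $3J$ blocks of the class have sag exceeding $8\Delta/J^2$, and we discard them too.

In total we have discarded $O(L/\ell^3)=o(M)$ blocks. Each retained block has sag at most
\[
\delta=8\ell^{14}\Delta/L^2 .
\]
Round the two end heights of its chord up to multiples of $L^{-3}$, and call the resulting line $\psi$. Since $\delta\ge L^{-3}$,
\begin{equation}
X\le\psi\ \text{ on the whole span of the block},\qquad X\ge\psi-2\delta\ \text{ at its nodes}.
\label{strip}
\end{equation}

\paragraph*{Step 3: moving the nodes.}
Let $V$ consist of the nodes of the retained blocks, omitting the first node and the last two nodes of each block. Then $|V|=(1-o(1))q$. Put $\eta=\ell^{-3}$ for compact blocks and $\eta=\ell^{-3}/h$ for sparse ones. Write $\delta_v,\eta_v$ for the values in the block of $v\in V$. For both types,
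\begin{equation}
2\delta_v/\eta_v\le C\ell^{22}L^{-\kappa}<1 .
\label{gain}
\end{equation}

The \emph{code} $\gamma$ of the simplex lists its window, the set $V$, and the end sites, types and lines $\psi$ of the retained blocks. Let $A_\gamma\subset\mathbb R^N$ be the set of series that satisfy $G$ and have a simplex with code $\gamma$. Define
\[
u(t)=\sum_{v\in V}t_v(e_v-e_{v+1}),\qquad t_v\in[\eta_v,2\eta_v],
\]
and let $A'_\gamma$ be the set of all $x+u(t)$ with $x\in A_\gamma$. Pairing each upward move with a downward one keeps the cost small even when $H<1/2$. Indeed, by (G3) and Eq.~(\ref{norms}),
\[
\|x+u(t)\|^2-\|x\|^2=2\sum_{v\in V}t_vD_v+\|u(t)\|^2\le CL/\ell .
\]

Let $g$ be the density of $X$. For each $t$, the last bound gives
\[
\PP(A_\gamma)\le N^{o(1)}\int g(y)\,\one_{A_\gamma}(y-u(t))\,dy .
\]
The map from $t$ to the coordinates of $u(t)$ in $V$ is triangular with unit diagonal. By Eq.~(\ref{strip}), for fixed $y$ the set of $t$ with $y-u(t)\in A_\gamma$ therefore has volume at most $\prod_V2\delta_v$. Averaging over $t$ and using Eq.~(\ref{gain}), we obtain, uniformly in $\gamma$,
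\begin{equation}
\PP(A_\gamma)\le N^{o(1)}\,\PP(A'_\gamma)\prod_{v\in V}\frac{2\delta_v}{\eta_v}
\le N^{-\kappa a+o(1)}\,\PP(A'_\gamma).
\label{compare}
\end{equation}

\paragraph*{Step 4: recovering the code.}
We count the codes $\gamma$ for which $A'_\gamma$ contains a given series $y$. There are $O(N)$ choices of window. Only sites of $V$ are raised, so $y$ has at most $n_0+q=L^{O(1)}$ peaks in that window. The ends of the blocks are not moved, so they are among these peaks. Each rounded height has $O(L^{7/2})$ possible values. The ends, types and lines of the blocks can thus be chosen in $L^{O(M)}=N^{o(1)}$ ways.

Given these data, consider the sites in the spans of the blocks where $y>\psi$. By Eq.~(\ref{strip}), they all belong to $V$. They include every $v\in V$ with $v-1\notin V$, since there
\[
y_v\ge\psi(v)-2\delta_v+\eta_v>\psi(v).
\]
Hence $V$ is determined once we say, for each of its elements in order, whether the next site also belongs to $V$. This leaves at most $2^q=N^{o(1)}$ choices.

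It follows that $\sum_\gamma\PP(A'_\gamma)\le N^{1+o(1)}$. Summing Eq.~(\ref{compare}) gives
\[
\PP(G\text{ holds and }\qm\ge q)\le N^{1-\kappa a+o(1)} .
\]
Since $\kappa a>1$, this completes the proof of Theorem~1.

\subsection{Topology of the graphs of fractional Brownian motion}

In the noise, each node of a large clique costs a factor of about $q^{-\kappa}$ in probability. The motion can place one node at each scale, at a constant cost per node.

\subsubsection{Construction of large cliques}

Choose $K$ so that $\sup_{1\le t\le2}|B_t|/t^H\le K/3$ with probability at least $1/2$. Let $n=4^q$ and $\psi(t)=-K't^H$, where $K'$ is a large constant. Let $\lambda$ be linear between successive powers of two, with
\[
\lambda(4^m)=0,\qquad\lambda(2\cdot4^m)=16K(2\cdot4^m)^H .
\]
We claim that the event
\begin{equation}
|B_k-\psi(k)+\lambda(k)|\le Kk^H\qquad(1\le k\le n)
\label{tube}
\end{equation}
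forces a $q$-simplex.

Remove from $[1,n]$ the intervals $\Gamma_m=[2\cdot4^m,3\cdot4^m]$, $0\le m<q$. This leaves $q+1$ cells, the $m$th of which contains $4^m$. Let $\mu_m$ be the maximum of $B-\psi$ over the sites of that cell. On the event (\ref{tube}),
\[
-K4^{mH}\le\mu_m\le2K4^{mH}.
\]
At the sites of $\Gamma_m$,
\[
B-\psi\le(-8+3)K4^{mH}<\min\{\mu_m,\mu_{m+1}\}.
\]
Let $\chi$ equal $\mu_m$ on cell $m$ and interpolate smoothly and monotonically across $\Gamma_m$, with $|\chi''|\le CK4^{m(H-2)}$ there. Since $\psi''=K'H(1-H)t^{H-2}$, the function $\psi+\chi$ is strictly convex for large $K'$. It bounds the series from above and touches it in every cell. The contact criterion proves the claim.

By self-similarity and (e), $|B_k|\le Kk^H/3$ holds for all $k\le n$ with probability at least $4^{-q}$. Let $u$ be the sequence of increments of $\psi-\lambda$, taking the value of this function at $0$ to be $0$. Then $u=\sum_kw_k\one_{[1,k]}$, where $w_k=u_k-u_{k+1}$ and $u_{n+1}=0$. By scaling, $W_m\le C2^{-m(1-H)}$, so Eq.~(\ref{scales}) gives $\|u\|^2\le Cq$. By (f), the event (\ref{tube}) with its right side divided by three has probability at least $e^{-C_1q}$, for a constant $C_1$.

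Take $q=\lfloor cL\rfloor$, with $c$ so small that $e^{-C_1q}\ge N^{-1/4}$ and $n\le N^{(1-H)/4}$. Use the approximation $Z$ with $R=\lceil\sqrt N\rceil$. By Eq.~(\ref{cut}), except with probability $e^{-cL^2}$, all sums of at most $n$ consecutive terms of $X$ and of $Z$ in $[1,N]$ differ by at most $nR^{H-1}L=o(1)$.

The partial sums of $Z$ thus satisfy Eq.~(\ref{tube}), with right side $2Kk^H/3$, with probability at least $N^{-1/4}/2$. This event has at least $\sqrt N/3$ independent translates, so it is likely that one of them occurs. The corresponding translate of Eq.~(\ref{tube}) then holds for the partial sums of $X$. This proves the lower bound of Theorem~2.

\subsubsection{Exclusion of larger cliques}

The idea is to turn the polygon of a clique upside down. It then becomes the least concave majorant of a new path, and a path has only one such majorant.

Fix the two end sites of a clique. By stationarity of the increments, take them to be $0$ and $n$, and write $X=(X_1,\dots,X_n)$. For $2^m\le n$, set
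\[
a_m=2^{-mH}|B_{2^m}|,\qquad
b_m=2^{-m(1-H)}\max_{2^m\le k<2^{m+1},\,k\le n}|\langle X,\one_{[1,k]}\rangle| .
\]
We have $\EE a_m^2=1$, and $\EE b_m^2\le C$ by Eq.~(\ref{norms}) and (d). The Euclidean norms $|a|$ and $|b|$ therefore have means at most $C\sqrt L$. Each norm is a supremum of centred Gaussian variables, taken over unit coefficient vectors and, for $b$, over one choice of $k$ for each $m$. By Eq.~(\ref{scales}), these variables have bounded variances. Fact (c) now gives
\begin{equation}
|a|+|b|\le C\sqrt L
\label{ab}
\end{equation}
with probability at least $1-N^{-3}$. The same holds for the time-reversed path.

Consider any clique with these end sites. Its slopes $s_k=\varphi(k)-\varphi(k-1)$ are nondecreasing, so $ks_k\ge\varphi(k)\ge B_k$. The negative part $s^-=\max\{-s,0\}$ is nonincreasing. Thus $s^-=\sum_kw_k\one_{[1,k]}$, with $w_k\ge0$ and
\[
W_m\le s^-_{2^m}\le2^{-m(1-H)}a_m .
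\]
This gives $|\langle X,s^-\rangle|\le|a||b|$ and, by Eq.~(\ref{scales}), $\|s^-\|\le C|a|$. Time reversal handles the positive part. When Eq.~(\ref{ab}) holds in both directions, every such clique therefore satisfies
\begin{equation}
\|s\|^2+|\langle X,s\rangle|\le CL .
\label{energy}
\end{equation}

A set of nodes containing $0$ and $n$ corresponds to a partition $\mathcal P$ of the increments into $q(\mathcal P)$ intervals. Let $E_{\mathcal P}$ be the set of increment vectors for which these nodes form a clique satisfying Eq.~(\ref{energy}). The map $x\mapsto s$ averages $x$ over each interval, so it is a projection of rank $q(\mathcal P)$. Hence the linear map $T_{\mathcal P}x=x-3s$ multiplies volumes by $2^{q(\mathcal P)}$. On $E_{\mathcal P}$,
\[
\|T_{\mathcal P}x\|^2=\|x\|^2-6\langle x,s\rangle+9\|s\|^2\le\|x\|^2+CL .
\]
It follows that $\PP(T_{\mathcal P}E_{\mathcal P})\ge2^{q(\mathcal P)}N^{-C}\,\PP(E_{\mathcal P})$.

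The new path $B-3\varphi$ lies below the concave polygon $-2\varphi$ and meets it at the nodes. So $-2\varphi$ is its least concave majorant, and the corners of this majorant determine $\mathcal P$. The sets $T_{\mathcal P}E_{\mathcal P}$ are therefore disjoint, which gives
\[
\sum_{\mathcal P}2^{q(\mathcal P)}\,\PP(E_{\mathcal P})\le N^{C}.
\]
Summing over at most $N^2$ pairs of end sites yields $\PP(\qm\ge q)\le2/N+N^{C+2}2^{-q}$. Taking $q$ to be a large multiple of $L$ completes the proof of Theorem~2.

\subsection{Topological response function of random walks}

We adapt the cyclic-shift argument of Spitzer \cite{Spitzer}, which also underlies the classical relation between concave majorants and random permutations \cite{AP}.

Condition on the unordered values of $n$ consecutive steps. All $n!$ orders are equally likely, and almost surely distinct nonempty subsets of the values have distinct means. An order together with a $q$-simplex containing both end sites amounts to an arrangement of the values into $q$ lists. The path of each list must stay below its chord, and the lists must appear by increasing mean.

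Exactly one cyclic shift of a list stays below its chord. After subtracting the mean, it is the shift that starts just after the maximal partial sum. The order of the lists is forced. The arrangements are thus in bijection with the permutations of $n$ objects that have $q$ cycles.

The mean numbers of simplices with two given end sites at distance $n$ therefore have the generating function
\[
\frac{z(z+1)\cdots(z+n-1)}{n!}=[t^n]\,(1-t)^{-z}.
\]
For $n=0$ this equals $1$ and counts a single node. There are $N-n$ positions for the end sites, and
\[
\sum_{n=0}^{N-1}(N-n)\,[t^n](1-t)^{-z}=[t^{N-1}](1-t)^{-z-2}=\prod_{k=1}^{N-1}\Big(1+\frac{z+1}{k}\Big).
\]
This is the first formula in Eq.~(\ref{response}).

For $z\ge0$, Bernoulli's inequality bounds the product by $\prod_k(1+1/k)^{z+1}=N^{z+1}$. As in Kingman's bound for increasing subsequences \cite{Kingman}, we now count the subsets of a largest clique. Those containing its first node give $\sum_qf^qz^q\ge(1+z)^{\qm}$. The choice $z=e-1$ completes the proof of Theorem~3. In particular,
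\[
\EE\,\qm\le e\ln N,\qquad\PP(\qm\ge e\ln N+t)\le e^{-t}.
\]

After normalisation, the polynomial in Eq.~(\ref{response}) generates a sum of independent Bernoulli variables with means $1/3,1/4,\dots,1/(N+1)$. A mode of such a sum is within one of its mean \cite{Darroch}. The maximum of $\EE f^q$ thus lies within one level of $\sum_{k=3}^{N+1}1/k=\ln N+O(1)$, whatever the step distribution.

\section{Conclusion}

We have proved that the highest topology level of the visibility graph separates the two classes of signals identified on the hysteresis loop in Ref.~\cite{TAG}. For any two Hurst exponents, the ratio of $\qm$ for the motion to $\qm$ for the noise is of order $\ln\ln N$. Comparing $\qm$ with $\ln N/\sqrt{\ln\ln N}$ therefore gives the correct class, almost surely for all large $N$, without knowledge of $H$. Within the noise class, the leading constant has a transition at $H=1/2$. Antipersistence leaves it at the white-noise value $1/2$, whereas for persistent noise it increases towards $2/3$ and determines $H$.

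The theorems concern the model processes, and we make no claim about the multifractal signal of the lattice spin model itself. Theorems~1 and~2 are asymptotic and should not be read as numerical predictions for 2000 points; Theorem~3 holds at every length. For fractional Brownian motion we have determined the order of growth, while the existence and value of $\lim\qm/\ln N$ remain open.

\end{document}
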